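\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\LT}{\mathcal{L}}
\newcommand{\LR}{\mathrm{LR}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\G}{\mathrm{G}}

\title{Power and sample size guarantees for prioritized outcomes relative to time to first event in individually and cluster-randomized trials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Win statistics rank patients by their most serious event, whereas the conventional analysis of a composite endpoint uses the first event. Which analysis needs the larger trial has been studied mainly by simulation. We answer this question for a nonparametric class of multi-state and recurrent-event models. The main assumptions are that an event is never good news, and that treatment acts at least as strongly on fatal and later events as on the first event. Without frailty, the win ratio is then at least the reciprocal of the first-event hazard ratio. In individually randomized trials with fixed or stratified follow-up, every monotone rank test is at least as powerful on the prioritized ranking as on first events, at every sample size and effect size. In cluster-randomized trials, the prioritized outcomes are at least as informative as the first-event times in Blackwell's sense. We also prove analogues of the Hodges--Lehmann and Chernoff--Savage theorems. Under individual randomization, the win test has efficiency at least $3/4$ relative to the first-event log-rank test when follow-up is log-concave, and a prioritized log-rank test has efficiency at least $1$ for every follow-up distribution. Both constants are sharp, and the possible gain is unbounded. For clusters with gamma frailty we obtain sample size bounds that require no copula, triplet probabilities or rank intracluster correlation.
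\end{abstract}

\section{Introduction}

Trials with a composite time-to-event endpoint are traditionally analyzed by a log-rank test for the first event and sized by the event count of \citet{schoenfeld}. This analysis treats a hospitalization like a death and ignores any death that follows a hospitalization. Win statistics avoid both defects by comparing patients in order of clinical priority \citep{fs,buyse,pocock}. An investigator who must choose a primary analysis therefore needs to know what prioritization costs, or saves, in patients and clusters.

Sample size formulas for win statistics are available under individual randomization \citep{mao22,yu,forss}. \citet{fang25} extended them to cluster-randomized trials (CRTs), and \citet{fang26} compared the corresponding tests. These methods need either an anticipated win effect and its variance parameters, or a joint model for the component events from which to compute them. The formula of \citet{fang25}, for instance, uses triplet comparison probabilities and a rank intracluster correlation coefficient (ICC). Such calculations evaluate one scenario at a time.

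Less is known about how the two analyses compare in general. \citet{oakes} showed that the win ratio equals the reciprocal hazard ratio in a bivariate Lehmann model, and \citet{mao19} identified alternatives against which the win test is consistent. \citet{gomez} computed the efficiency of a first-event composite relative to one component under a chosen copula. Other evidence comes mainly from simulations and reanalyses of trials \citep{redfors,ferreira}. We know of no lower bound on the relative power of a prioritized analysis that leaves the joint law of the events unspecified.

We prove such bounds here. They are not a consequence of using more data, because the prioritized outcome discards the first-event time of a patient who is hospitalized and later dies. They rest on a martingale inequality (Theorem~\ref{t1}): if events never improve prognosis, a reduction in event rates is passed on at least proportionally to every level of the ranking. Theorem~\ref{t2} turns this inequality into finite-sample comparisons. Theorem~\ref{t3} gives sharp efficiency bounds in the spirit of \citet{hl} and \citet{cs}. Theorem~\ref{t4} bounds the required number of clusters.

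Several ingredients have precedents. The first inequality in Theorem~\ref{t1} is a dynamic form of the closure property of coherent systems \citep{bem}. Our condition on prognosis adapts the notion of a system weakened by failures \citep{arjas}. \citet{doksum67,doksum69} related star-shaped transformations to the power of rank tests in univariate scale models. Our comparison of experiments uses the quantile device of \citet{lehmann}, which \citet{ditillio} developed for several observations. Log-rank and Cox methods for severity rankings were proposed by \citet{shaw} and \citet{follmann}. Our prioritized log-rank test belongs to that family, with censoring handled so that the efficiency guarantee holds.

\section{Notation, setup and a model for prioritized outcomes}\label{s2}

Consider $M$ independent clusters with sizes $N_i$ and assignments $A_i\in\{0,1\}$. Individual randomization is the case $N_i=1$. Each individual has an event history on $[0,\tau]$ with $V$ event types, of which type 1 is death. Let $D$ be the time of death and $T$ the time of the first event, each infinite if there is none. The follow-up time $C\in(0,\tau]$ is independent of the histories and of the frailties introduced below.

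A \emph{priority rule} summarizes the history on $[0,c]$ by a value $Y(c)\in(0,\infty]$, with larger values better. We require that
\[
Y(c)=D\ \text{ if } D\le c,\qquad Y(c)>c\ \text{ if } D>c,\qquad Y(c)=\infty\iff T>c .
\]
The rule of \citet{pocock} has $Y(c)=(v-1)c+T_v$, where $v$ is the most serious type seen by time $c$ and $T_v$ is its first occurrence. Ranking survivors by their number of hospitalizations, with ties broken by an event time, is another example.

Two individuals are compared over their shared follow-up through
\[
s=\operatorname{sign}\{Y(C\wedge C')-Y'(C\wedge C')\},
\]
where two infinite values give $s=0$. For a treated individual compared with a control, $\pi_{\rm win}$, $\pi_{\rm loss}$ and $\pi_{\rm tie}$ are the probabilities of $s=1$, $-1$ and $0$. The win difference is $W_D=\pi_{\rm win}-\pi_{\rm loss}$ and the win ratio is $W_R=\pi_{\rm win}/\pi_{\rm loss}$. The first-event analysis uses $Y^\circ(c)$, equal to $T$ if $T\le c$ and to $\infty$ otherwise. A superscript $\circ$ marks quantities computed from $Y^\circ$. Thus $s^\circ$ is the comparison of \citet{gehan}.

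Each cluster has a frailty $\gamma$ with mean one. Either $\gamma\equiv1$, or $\log\gamma$ has a positive log-concave density on $\mathbb R$. This covers gamma, log-normal and inverse Gaussian frailties. When $N_i=1$, the frailty describes heterogeneity between patients. Given $\gamma$, the histories in a cluster are independent, with law $P_\gamma$ under control and $Q_\gamma$ under treatment. We write $\bar P$ and $\bar Q$ for the laws averaged over $\gamma$. The first event has hazard ratio $\theta\in(0,1)$:
\begin{equation}\label{ph}
P_\gamma(T>t)=e^{-\gamma\Lambda(t)},\qquad Q_\gamma(T>t)=e^{-\theta\gamma\Lambda(t)},\qquad 0\le t\le\tau,
\end{equation}
with $\Lambda$ finite and continuous. We assume that $Y(c)$ has no finite atom under $P_\gamma$, and that its law under $Q_\gamma$ is absolutely continuous with respect to its law under $P_\gamma$.

In the \emph{intensity model}, events of type $v$ have intensity $\gamma\lambda_v(t)$ under $P_\gamma$ and $\gamma r_v(t)\lambda_v(t)$ under $Q_\gamma$. Here $\lambda_v$ and $r_v$ are bounded, nonnegative, predictable functions of the individual's history, and $\lambda_v=0$ after death. No Markov property is assumed. In addition to \eqref{ph}, the model imposes two conditions.

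\begin{itemize}
\item[(A1)] \emph{Events are never good news.} For all $\gamma$, $c$ and $y$, the conditional probability under $P_\gamma$ of $\{Y(c)>y\}$, given the history up to time $t$, has no upward jumps in $t$.
\item[(A2)] \emph{The effect is not weaker on fatal or later events.} Either (i) $r_v\le\theta$ for all $v$, or (ii) $V=2$, $r_1\le\theta$ and $r_1\lambda_1+r_2\lambda_2\le\theta(\lambda_1+\lambda_2)$.
\end{itemize}

For the two rules above, (A1) holds whenever an additional past nonfatal event never lowers any intensity. For Pocock's rule it also holds in every Markov illness--death model in which hospitalization does not lower mortality (Appendix~\ref{a2}). Condition (A2) holds under a common hazard ratio for all transitions. In the illness--death model, (A2)(ii) asks only that the hazard ratio for death, before and after hospitalization, be at most the hazard ratio for the first event.

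\begin{theorem}\label{t1}
In the intensity model, every event $B=\{Y(c)>y\}$ satisfies
\begin{equation}\label{star}
P_{a\gamma}(B)\ge P_\gamma(B)^a\quad\text{and}\quad Q_\gamma(B)\ge P_{\theta\gamma}(B)\qquad\text{for all }\gamma>0,\ 0<a\le1 .
\end{equation}
\end{theorem}

All proofs are in the Appendix. From now on we assume only the general setup, \eqref{ph} and \eqref{star}, unless the intensity model is named. We call a model with equality throughout \eqref{star} a \emph{Lehmann model}.

This also covers the Gumbel--Hougaard planning model of \citet{mao22} and \citet{fang25}. With $H$ the hospitalization time, that model has
\[
P_\gamma(H>t,D>c)=\exp\big[-\gamma\{(\lambda_Ht)^\phi+(\lambda_Dc)^\phi\}^{1/\phi}\big],
\]
and treatment multiplies $\lambda_H$ and $\lambda_D$ by $\theta_H$ and $\theta_D$. The exponent is thereby multiplied by a weighted power mean of $\theta_H$ and $\theta_D$. This mean equals $\theta$ at $t=c$ and gives more weight to $\theta_D$ when $t<c$. Hence \eqref{star} holds for Pocock's rule when $\theta_D\le\theta_H$, and the model is Lehmann when $\theta_D=\theta_H$.

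\section{Hypothesis testing and statistical power}

\subsection{Finite-sample comparisons}

Suppose for a moment that follow-up is constant within strata. Examples are a trial with a fixed horizon, randomization blocks with a common closing time, and pairs matched on follow-up. A \emph{monotone rank test} depends only on the assignments, the set of event-free individuals and the within-stratum ranks. Its rejection probability must not decrease when finite outcomes of treated individuals are replaced by larger finite values. The one-sided permutation versions of the log-rank and win tests are examples, as is any linear rank test with nondecreasing scores.

\begin{theorem}\label{t2}
The following hold for every $\theta\in(0,1)$.
\begin{itemize}
\item[(a)] For arbitrary follow-up distributions, which may differ between arms,
\[
\pi_{\rm win}\ge\pi^\circ_{\rm win},\qquad \pi_{\rm loss}\le\pi^\circ_{\rm loss},\qquad \pi_{\rm tie}=\pi^\circ_{\rm tie}.
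\]
In particular, $W_R\ge1/\theta$ if $\gamma\equiv1$ and $\pi_{\rm tie}<1$.
\item[(b)] Consider an individually randomized trial of any size with follow-up constant within strata. Every monotone rank test has the same size when applied to $Y$ as when applied to $Y^\circ$, and at least the same power.
\item[(c)] Fix a cluster size $N$ and follow-up times $c_1,\dots,c_N$. There is one Markov kernel that, in both arms, carries the law of $(Y_j(c_j))_{j\le N}$ to the law of $(Y^\circ_j(c_j))_{j\le N}$. Consequently, in a CRT with any given cluster sizes and follow-up times, every test based on first events has a counterpart based on the prioritized outcomes with the same size and power.
\end{itemize}
In a Lehmann model, equality holds in (a) and (b).
\end{theorem}

By part (b), any sample size that gives a first-event rank test the desired power also suffices for its prioritized version. The Lehmann model, often adopted for convenience, is thus a least favorable model. Part (c) says that the first-event data are a garbling of the prioritized outcomes in the sense of \citet{blackwell}. Its kernel depends on the model, so we next consider tests that can be computed from the data alone.

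\subsection{Efficiency under general censoring}\label{s32}

Let the $A_i$ be independent Bernoulli variables with mean $q\in(0,1)$. Let the $N_i$ be independent, identically distributed, bounded and independent of everything else, with mean $\bar N$ and coefficient of variation $\mathrm{CV}$. Put $n=\sum_iN_i$. Let the follow-up times be independent with a common law in the two arms, and let $\E\Lambda(C)>0$.

Write $O$ for one individual's history and follow-up time, and let a prime denote an independent control individual. We compare the log-rank, Gehan, win and \emph{prioritized log-rank} scores
\begin{align*}
\psi_\LR&=\bar\Lambda(T\wedge C)-\I(T\le C), & \psi_\G&=\E(s^\circ\mid O),\\
\psi_\PL&=-\log p-\I(T\le C), & \psi_\W&=\E(s\mid O).
\end{align*}
Here $\bar\Lambda(t)=-\log\bar P(T>t)$, and $p=\Pr\{Y'(C)\ge Y(C)\mid O\}$ is the chance of doing at least as well over the same follow-up.

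All four scores are estimated from the pooled data. For $\psi_\LR$ we use the Nelson--Aalen estimator, and for $\psi_\G$ and $\psi_\W$ we average over the $n$ individuals. For $\psi_\PL$, put $U=C\wedge D$, let $\widehat S_D$ be the Kaplan--Meier estimator for death, and use
\begin{equation}\label{phat}
\widehat p_j=\widehat S_D(U_j-)\,\frac{\#\{l:U_l\ge U_j,\ Y_l(U_j)\ge Y_j(U_j)\}}{\#\{l:U_l\ge U_j\}} .
\end{equation}
Both counts include $l=j$. Let $\widehat R_{i\star}$ be the total estimated score of cluster $i$, and define
\[
Z_\star=\frac{\sum_i(A_i-q)\widehat R_{i\star}}{\{q(1-q)\sum_i\widehat R_{i\star}^2\}^{1/2}},\qquad \star\in\{\LR,\G,\W,\PL\}.
\]
The numerator of $Z_\W$ is the number of wins minus the number of losses, divided by $n$. The scores do not use the assignments, so each $Z_\star$ also gives an exact randomization test of no effect.

Consider treatment laws $Q^\varepsilon_\gamma$ that satisfy \eqref{ph} and \eqref{star} with $\theta=1-\varepsilon$, and have $Q^0_\gamma=P_\gamma$. We assume that the law of a treated cluster, possibly enlarged by latent variables, is differentiable in quadratic mean at $\varepsilon=0$. This is automatic in the intensity model with $r_v=1-\varepsilon a_v$ and bounded predictable $a_v$. It is also automatic when $\gamma$ is gamma and $Q^\varepsilon_\gamma=P_{\theta\gamma}$ (Appendix~\ref{a4}).

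Let $\mu_\star$ be the derivative at $\varepsilon=0$ of the treated mean of $\psi_\star$. Under control, put $\zeta_\star=\Var\psi_\star$ and $g_\star(\gamma)=\E(\psi_\star\mid\gamma)$. Define
\begin{equation}\label{K}
e_\star=\frac{\mu_\star^2}{\zeta_\star},\qquad b_\star=\frac{\Var g_\star(\gamma)}{\mu_\star^2},\qquad
K_\star=\frac1{\bar Ne_\star}+\Big(1+\mathrm{CV}^2-\frac1{\bar N}\Big)b_\star .
\end{equation}
We say that \emph{follow-up is log-concave} if $x\mapsto\Pr\{\Lambda(C)\ge x\}$ is log-concave on $[0,\infty)$. When $\Lambda$ is linear or concave, this includes fixed follow-up and uniform accrual, with or without independent exponential dropout.

\begin{theorem}\label{t3}
If $\varepsilon=h/\sqrt M$ with $h\ge0$, then $Z_\star\xrightarrow{d}\mathcal N\big(h\{q(1-q)/K_\star\}^{1/2},1\big)$ as $M\to\infty$. Moreover:
\begin{itemize}
\item[(a)] For every follow-up distribution, $e_\PL\ge e_\LR$ and $e_\W\ge e_\G$.
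\item[(b)] If $\gamma$ is constant or gamma and follow-up is log-concave, then $e_\W\ge e_\G\ge\frac34e_\LR$.
\end{itemize}
\end{theorem}

To first order, the number of clusters needed to declare benefit with probability $1-\beta$ at two-sided level $\alpha$ is therefore
\begin{equation}\label{M}
M_\star=\frac{(z_{1-\alpha/2}+z_{1-\beta})^2}{q(1-q)(\log\theta)^2}\,K_\star .
\end{equation}
Under individual randomization $K_\star=1/e_\star$, so parts (a) and (b) give
\[
M_\PL\le M_\LR,\qquad M_\W\le\tfrac43M_\LR .
\]

Three comments are in order. First, without frailty the log-rank test is efficient for the first-event data, so the prioritized log-rank test is at least as efficient as the best first-event test. Second, the win test improves on Gehan's test in both signal and noise: the proof shows that $\mu_\W\ge\mu_\G$ and $\zeta_\W\le\zeta_\G$, although $s$ need not be transitive. Third, Section~\ref{s5} shows that the constants $1$ and $3/4$ are sharp and that the gain has no upper bound.

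\subsection{Cluster randomization with gamma frailty}

In a CRT we must also control the between-cluster term $b_\star$. For the intensity model, choose a bounded deterministic function $\bar\lambda\ge\sum_v\lambda_v$ and put $\kappa=\int_0^\tau\bar\lambda(t)\,dt$.

\begin{theorem}\label{t4}
In the setting of Section~\ref{s32}, let $\gamma$ be gamma with variance $\sigma^2>0$.
\begin{itemize}
\item[(a)] In a Lehmann model, $K_\PL=K_\LR$ and $b_\W<b_\LR$. Hence $M_\W<M_\LR$ for all sufficiently large $\bar N$. If follow-up is log-concave, then $M_\W\le\frac43M_\LR$ for every $\sigma^2$ and every cluster size distribution.
\item[(b)] In the intensity model, $b_\LR\ge\sigma^2$ and $b_\star\le\sigma^2+\kappa^2\sigma^4/e_\star$ for $\star\in\{\W,\PL\}$. Hence, for every cluster size distribution,
\[
M_\PL\le(1+\kappa^2\sigma^2/e_\LR)\,M_\LR .
\]
If follow-up is log-concave and $4\kappa^2\sigma^2\le e_\LR$, then also $M_\W\le\frac43M_\LR$.
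\end{itemize}
\end{theorem}

Part (a) shows that clustering can reverse the usual ordering of the tests. In a Lehmann model the win test may need up to a third more patients under individual randomization. With large clusters and gamma frailty it always needs fewer clusters than the log-rank test, whatever the follow-up distribution.

\section{Implementation considerations}\label{s4}

The lower bounds $e_\LR$ and $e_\G$ depend only on first-event quantities. Let $w(u)=e^{-u}\Pr\{\bar\Lambda(C)\ge u\}$ be the control-arm probability of being at risk, on the cumulative hazard scale. For gamma frailty with variance $\sigma^2$, or for no frailty with $\sigma^2=0$, Appendix~\ref{a4} gives
\begin{equation}\label{eff}
e_\LR=\frac{\big(\int w(u)e^{-\sigma^2u}du\big)^2}{\int w(u)\,du},\qquad
e_\G=\frac{\big(\int w(u)^2e^{-\sigma^2u}du\big)^2}{\int w(u)^3\,du}.
\end{equation}

Without frailty, $e_\LR$ is the probability of observing a first event. An individually randomized trial can then be planned in the usual way. Schoenfeld's number of first events suffices for the prioritized log-rank test. Under log-concave follow-up, four thirds of that number suffices for the win test. The sharper multiplier $e_\LR/e_\G$ is often close to one. With fixed follow-up and event probability $d$ it equals $4(3-3d+d^2)/\{3(2-d)^2\}$, which is $28/27$ at $d=1/2$.

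For a CRT under the intensity model with gamma frailty, Theorems~\ref{t3} and~\ref{t4} show that
\begin{equation}\label{plan}
M=\frac{(z_{1-\alpha/2}+z_{1-\beta})^2}{q(1-q)(\log\theta)^2}
\left\{\frac1{\bar Ne}+\Big(1+\mathrm{CV}^2-\frac1{\bar N}\Big)\Big(\sigma^2+\frac{\kappa^2\sigma^4}{e}\Big)\right\}
\end{equation}
clusters suffice to first order. One takes $e=e_\G$ for the win test and $e=e_\LR$ for the prioritized log-rank test. The only numerical input beyond those of a first-event design is the bound $\kappa$ on the total event intensity, and it enters at order $\sigma^4$.

\section{Illustrative examples and sharpness}\label{s5}

Throughout this section $\gamma\equiv1$, $N_i=1$ and the rule is Pocock's. Complete follow-up means the limit of fixed follow-up as the horizon grows.

\paragraph{The gain from prioritization.}
Let a healthy patient be hospitalized at rate $a$ and die at rate $1-a$, and let a hospitalized patient die at rate $1$. Treatment multiplies all rates by $\theta$, so it rescales time. Under complete follow-up, $e_\LR=1$ and patients are ranked by $D$. The death time has density $f(t)=(1-a+at)e^{-t}$ and survival function $S(t)=(1+at)e^{-t}$. The scores are $\psi_\W=1-2S(D)$ and $\psi_\PL=-\log S(D)-1$, which gives
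\begin{align*}
e_\W&=12\Big(\int_0^\infty tf^2\,dt\Big)^2=\frac34\Big(1+\frac{a^2}2\Big)^2,\\
e_\PL&=\Big(\int_0^\infty \frac{tf^2}{S}\,dt\Big)^2=\Big(1+a^2\int_0^\infty\frac{te^{-t}}{1+at}\,dt\Big)^2 .
\end{align*}
Table~\ref{tab} evaluates these formulas. For larger gains, let hospitalizations recur at rate $1$, and let death occur at rate $1$ only after $k-1$ of them. Then $D$ is gamma with shape $k$, and
\[
e_\W=12\,\big[\Gamma(2k)/\{4^k\Gamma(k)^2\}\big]^2\sim3k/\pi .
\]
The integrals above also give $e_\PL\ge e_\W/12$. Both relative efficiencies are therefore unbounded.

\begin{table}[ht]
\centering
\caption{Efficiency relative to the first-event log-rank test in the illness--death example.}\label{tab}
\begin{tabular}{lccccc}
\toprule
Mortality ratio after hospitalization, $1/(1-a)$ & 1 & 2 & 4 & 10 & $\infty$\\
\midrule
Win test & 0.75 & 0.95 & 1.23 & 1.48 & 1.69\\
Prioritized log-rank test & 1.00 & 1.30 & 1.59 & 1.81 & 1.97\\
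\bottomrule
\end{tabular}
\end{table}

\paragraph{The constants.}
Letting $a\to0$ shows that $1$ and $3/4$ cannot be improved. Some condition on follow-up is needed for the win test. Take $a=0$, and let $C$ equal $c/\delta^2$ with probability $\delta$ and $c$ otherwise. As $c\to0$, \eqref{eff} gives
\[
\frac{e_\W}{e_\LR}\to\frac{(2-\delta^2)^2}{(1+\delta^{-1}-\delta)(1+\delta-\delta^3)},
\]
which tends to zero with $\delta$.

\paragraph{The assumptions.}
Suppose the first event is equally likely to be death or hospitalization, and nobody dies after hospitalization. This violates (A1). Under a common hazard ratio and complete follow-up, half of the pairs are decided by event type and carry no signal. Then $W_D=W_D^\circ/2$ and $e_\W=e_\G/4$.

Next let death and hospitalization have independent exponential times with $\theta_D>\theta>\theta_H$. This violates (A2). As $B$ runs through the sets $\{Y(c)>y\}$, the quantity $-\log Q_1(B)$ is a concave function of $x=-\log P_1(B)$, with slopes $\theta_D$ and then $\theta_H$. It equals $\theta x$ at both ends of the range. Hence $Q_1(B)\le P_1(B)^\theta$, and the coupling in Appendix~\ref{a3} reverses the power comparison in Theorem~\ref{t2}(b). In this model, (A2)(ii) marks the exact boundary between the two analyses.

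\section{Discussion}

When events worsen prognosis and treatment acts at least as strongly on fatal and later events, prioritization does not itself cost power. A win test may still be less efficient than the first-event log-rank test. Under individual randomization that loss is due to its Wilcoxon-type scores, and the scores based on \eqref{phat} remove it while keeping the clinical ranking.

The results have three limits. First, they do not apply when treatment mainly prevents nonfatal events, and Section~\ref{s5} shows that no such guarantee is then possible. They also exclude comparison margins, and symptom scores that separate event-free patients. Second, Theorems~\ref{t3} and~\ref{t4} and formula \eqref{plan} are local asymptotic statements, and they assume noninformative cluster sizes and equal censoring in the two arms. Third, for CRTs outside the Lehmann model we prove full dominance only at the level of information, in Theorem~\ref{t2}(c). The bounds for our explicit tests carry a term of order $\sigma^4$. Whether a test computed from the data alone can remove this term is open.

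\appendix
\renewcommand{\thesection}{A.\arabic{section}}

\section{Proof of Theorem \ref{t1}}\label{a1}

We first prove a more general claim. Let $0<a\le1$ and $P=P_\gamma$. Let $Q$ have intensities $\gamma\tilde r_v\lambda_v$, where the bounded predictable ratios $\tilde r_v$ satisfy (A2) with $a$ in place of $\theta$. We claim that
\begin{equation}\label{claim}
Q(B)\ge P(B)^a .
\end{equation}

Let $J_v$ count the events of type $v$, and let $X_t$ be the conditional probability of $B$ under $P$ given the history up to $t$. Every martingale in the natural filtration of a multivariate point process is a stochastic integral of the compensated counting processes \citep[Chapter III]{bremaud}. Thus
\[
dX_t=\sum_v\eta_v(t)\{dJ_v(t)-\gamma\lambda_v(t)\,dt\}
\]
for predictable $\eta_v$. By (A1) and $X\ge0$, we have $\eta_v(t)\in[-X_{t-},0]$ at every event of type $v$. Taking compensators, the same holds almost everywhere for $\lambda_v\,dt\,dP$. We may therefore write $\eta_v=-h_vX_{t-}$ with $h_v$ predictable and $0\le h_v\le1$.

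Between events, $dX^a_t=aX^a_t\gamma\sum_vh_v\lambda_v\,dt$. At an event of type $v$, the jump of $X^a$ is
\[
\{(1-h_v)^a-1\}X^a_{t-}\ge-h_vX^a_{t-} .
\]
The ratios are bounded, so $Q\ll P$ and these pathwise relations also hold under $Q$. Since $X_0=P(B)$ and $X_\tau=\I_B$, taking expectations under $Q$ gives
\[
Q(B)-P(B)^a\ge\E_Q\int_0^\tau\gamma X^a_{t-}\sum_vh_v(a-\tilde r_v)\lambda_v\,dt .
\]
Under (A2)(i) the integrand is nonnegative.

Under (A2)(ii), note that $B$ is determined at time $y\wedge c$, and that a death by that time excludes $B$. We may thus take $h_1=1$ up to time $y\wedge c$, and $h_1=h_2=0$ afterwards. In either case $h_1\ge h_2$, and the sum in the integrand equals
\[
(h_1-h_2)(a-\tilde r_1)\lambda_1+h_2\{a(\lambda_1+\lambda_2)-\tilde r_1\lambda_1-\tilde r_2\lambda_2\}\ge0 .
\]
This proves \eqref{claim}.

Taking $\tilde r_v\equiv a$ gives the first inequality in \eqref{star}. Replacing $\gamma$ by $\theta\gamma$ and taking $\tilde r_v=r_v/\theta$ and $a=1$ gives the second. \qed

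\section{Sufficient conditions for (A1)}\label{a2}

A death either sends the conditional probability $X$ of $B=\{Y(c)>y\}$ to zero or leaves it unchanged. Only nonfatal events need checking.

\emph{Self-exciting models.} Suppose that adding a nonfatal event to a living patient's history never lowers any $\lambda_v$ and never raises $Y(c)$. Take two histories that differ only by such an event at time $t$. Generate their futures by thinning the same Poisson processes, one for each type. By induction over the Poisson points, the patient with the extra event has every event of the other while alive, and dies no later. That patient's $Y(c)$ is therefore no larger. The conditional probabilities of $B$ from the two histories are $X_t$ and $X_{t-}$, so (A1) holds.

\emph{Illness--death models with Pocock's rule.} Let the death hazard be $\lambda_D(t)$ before hospitalization and $\lambda_D(t\mid u)$ after hospitalization at time $u$. Suppose that the cumulative excess hazard
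\[
\Delta(u,t)=\int_u^t\{\lambda_D(x\mid u)-\lambda_D(x)\}\,dx
\]
is nonincreasing in $u\in[0,t]$. This holds if the excess hazard is nonnegative and depends only on $x$, or only on $x-u$.

For $B=\{D>t\}$, a hospitalization at $u<t$ moves $X$ from
\[
e^{-\gamma\int_u^t\lambda_D}\,\E\big\{e^{-\gamma\Delta(H\wedge t,\,t)}\mid H>u\big\}\qquad\text{to}\qquad e^{-\gamma\int_u^t\lambda_D}\,e^{-\gamma\Delta(u,t)},
\]
where $H$ is a latent time with the hospitalization hazard. This is not an increase. For $B=\{D>c,H>t\}$, a hospitalization by time $t$ sends $X$ to zero, and a later one acts as it does for $\{D>c\}$. Hence (A1) holds.

\section{Proof of Theorem \ref{t2}}\label{a3}

Let $\LT(x)=\E e^{-\gamma x}$. For nonconstant $\gamma$, let $\varrho$ be the density of the law of $\theta\gamma$ with respect to the law of $\gamma$. If $\log\gamma$ has density $f$, then $\varrho(e^x)=f(x-\log\theta)/f(x)$. By log-concavity, $\varrho$ is nonincreasing.

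Fix $c$ and define $x_c(y)$ by $\LT\{x_c(y)\}=\bar P\{Y(c)>y\}$. This function is continuous and nondecreasing, with $x_c(0)=0$ and limit $\Lambda(c)$ at infinity. On $\{T\le c\}$ put
\[
\xi=x_c\{Y(c)\},\qquad \xi^\circ=\Lambda(T),
\]
and on $\{T>c\}$ put $\xi=\xi^\circ=\infty$. The intervals on which $x_c$ is constant have probability zero for $Y(c)$ under $\bar P$, and hence under $\bar Q$. The same is true of $\Lambda$ and $T$. Almost surely, then, $\xi$ orders individuals as $Y(c)$ does, and $\xi^\circ$ orders them as $Y^\circ(c)$ does.

\begin{lemma}\label{lem}
Under $\bar P$, the variables $\xi$ and $\xi^\circ$ have the same law. Under $\bar Q$, $\xi$ is stochastically at least as large as $\xi^\circ$ and has the same mass at infinity. In a Lehmann model, they have the same law under each $P_\gamma$ and each $Q_\gamma$.
\end{lemma}

\begin{proof}
Let $0\le x<\Lambda(c)$, and let $y$ be the largest solution of $x_c(y)=x$. Then $B=\{\xi>x\}=\{Y(c)>y\}$. Hence $\bar P(\xi>x)=\LT(x)=\bar P(\xi^\circ>x)$. The events $\{\xi=\infty\}$ and $\{\xi^\circ=\infty\}$ coincide.

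Put $\delta(\gamma)=P_\gamma(B)-e^{-\gamma x}$, so that $\E\delta(\gamma)=0$. By \eqref{star}, $P_\gamma(B)^{1/\gamma}$ is nonincreasing in $\gamma$. So there is $\gamma_0\in(0,\infty)$ with $\delta\ge0$ below $\gamma_0$ and $\delta\le0$ above it. If $\gamma\equiv1$, we may take $\gamma_0=1$, and then $\delta(\theta)\ge0$. Otherwise,
\[
\E\delta(\theta\gamma)=\E\big[\delta(\gamma)\{\varrho(\gamma)-\varrho(\gamma_0)\}\big]\ge0 .
\]
In both cases $\bar Q(B)\ge\E P_{\theta\gamma}(B)\ge\LT(\theta x)=\bar Q(\xi^\circ>x)$. In a Lehmann model, $\delta\equiv0$ and $Q_\gamma(B)=e^{-\theta\gamma x}$.
\end{proof}

\emph{Parts (a) and (b).} By Lemma~\ref{lem}, the quantile coupling has $\xi=\xi^\circ$ for a control. For a treated individual it has $\xi\ge\xi^\circ$, with both finite or both infinite.

For (a), condition on $C\wedge C'=c$ and couple the two individuals independently. Wins remain wins and ties are unchanged. When $\gamma\equiv1$, \eqref{ph} gives
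\[
\pi^\circ_{\rm win}=\frac{1-\pi_{\rm tie}}{1+\theta},\qquad \pi^\circ_{\rm loss}=\frac{\theta(1-\pi_{\rm tie})}{1+\theta},
\]
so $W_R\ge1/\theta$.

For (b), condition on the assignments and follow-up times, and couple all individuals independently. Under the null hypothesis the two rank vectors coincide. Under the alternative, the prioritized data arise from the first-event data by increasing finite outcomes of treated individuals. Monotonicity of the test gives the result. In a Lehmann model the couplings are equalities.

\emph{Part (c).} We use the following theorem of \citet{blackwell}. Let $(P,Q)$ and $(P^\circ,Q^\circ)$ be pairs of laws on standard Borel spaces. If
\begin{equation}\label{bw}
\sup_F\{Q(F)-kP(F)\}\ge\sup_F\{Q^\circ(F)-kP^\circ(F)\}\qquad\text{for every }k>0,
\end{equation}
then one Markov kernel carries $P$ to $P^\circ$ and $Q$ to $Q^\circ$. We verify \eqref{bw} for the two kinds of cluster data.

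Let $\boldsymbol\xi^\circ=(\xi_j^\circ)_{j\le N}$, with $\xi_j^\circ$ defined at horizon $c_j$. Given $\gamma$, the control likelihood of the first-event data is proportional to $\gamma^de^{-\gamma x}$. Here $d$ is the number of finite $\xi_j^\circ$, and $x=\sum_j\xi_j^\circ\wedge\Lambda(c_j)$.

The likelihood ratio of treatment to control is nondecreasing in each $\xi_j^\circ$. For $\gamma\equiv1$ this is clear, since the ratio is $\theta^de^{(1-\theta)x}$. Otherwise the ratio is the posterior mean of $\varrho(\gamma)$. Raising $\xi_j^\circ$ multiplies the posterior density by a nonincreasing function of $\gamma$, which cannot lower the mean of the nonincreasing function $\varrho$. The right side of \eqref{bw} is therefore attained at $\{\boldsymbol\xi^\circ\in F\}$ for a coordinatewise increasing set $F$.

Let $m$ be the law of $\theta\gamma$ minus $k$ times the law of $\gamma$. The right side of \eqref{bw} equals $\int P_\gamma(\boldsymbol\xi^\circ\in F)\,m(d\gamma)$. If $m$ has constant sign, this is at most $\max(0,1-k)$, and \eqref{bw} is immediate. Otherwise there is $\gamma_*>0$ such that $m\ge0$ below $\gamma_*$ and $m\le0$ from $\gamma_*$ on.

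Define $\xi_j^*$ by evaluating $-\gamma_*^{-1}\log P_{\gamma_*}\{Y(c_j)>y\}$ at $y=Y_j(c_j)$, and set $\xi^*_j=\infty$ for an event-free individual. For $0\le u<\Lambda(c_j)$, the event $\{\xi_j^*>u\}$ has the form $\{Y_j(c_j)>y\}$, and its probability under $P_{\gamma_*}$ is $e^{-\gamma_*u}$. By \eqref{star}, its probability under $P_\gamma$ is at least $e^{-\gamma u}$ for $\gamma\le\gamma_*$, and at most $e^{-\gamma u}$ for $\gamma\ge\gamma_*$.

Given $\gamma$, the coordinates are independent. Since $F$ is increasing, $P_\gamma(\boldsymbol\xi^*\in F)-P_\gamma(\boldsymbol\xi^\circ\in F)$ is nonnegative for $\gamma\le\gamma_*$ and nonpositive for $\gamma\ge\gamma_*$. In the same way, \eqref{star} gives $Q_\gamma(\boldsymbol\xi^*\in F)\ge P_{\theta\gamma}(\boldsymbol\xi^*\in F)$. Therefore
\[
\bar Q(\boldsymbol\xi^*\in F)-k\bar P(\boldsymbol\xi^*\in F)\ge\int P_\gamma(\boldsymbol\xi^*\in F)\,m(d\gamma)\ge\int P_\gamma(\boldsymbol\xi^\circ\in F)\,m(d\gamma).
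\]
As $\boldsymbol\xi^*$ is a function of the prioritized outcomes, \eqref{bw} follows. To obtain the counterpart of a first-event test, apply the kernels independently to the clusters and run that test on the output. \qed

\section{Proof of Theorem \ref{t3}}\label{a4}

\emph{Step 1: part (a).} Given $C=c$, we have $\psi_\PL=\varphi_c(\xi)$ and $\psi_\LR=\varphi_c(\xi^\circ)$, where
\[
\varphi_c(x)=-\log\LT\{x\wedge\Lambda(c)\}-\I(x<\infty)
\]
is bounded and nondecreasing. By Lemma~\ref{lem}, the two scores have the same control law, so they have mean zero and $\zeta_\PL=\zeta_\LR$. The lemma also shows that the treated mean of $\psi_\PL$ is at least that of $\psi_\LR$ for every $\varepsilon>0$. Hence $\mu_\PL\ge\mu_\LR$.

The treated means of $\psi_\W$ and $\psi_\G$ are $W_D$ and $W_D^\circ$, and both vanish at $\varepsilon=0$. Theorem~\ref{t2}(a) gives $\mu_\W\ge\mu_\G$.

For the variances we use a version, allowing ties, of the circular-triad identity of \citet{kbs}. For three independent control individuals, antisymmetry gives
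\[
\E(s_{12}+s_{23}+s_{31})^2=3\E s_{12}^2-6\zeta_\W ,
\]
and the same identity links $s^\circ$ to $\zeta_\G$. Almost surely $|s|=|s^\circ|$, because either rule ties a pair exactly when both members are event-free over their shared follow-up. The two cyclic sums therefore have the same parity.

Gehan's relation is transitive. Indeed, $s^\circ_{12}=s^\circ_{23}=1$ implies $T_3<T_2<T_1$, $T_3<T_2\le C_1$ and $T_3\le C_3$, so $s_{13}^\circ=1$. The cyclic sum for $s^\circ$ thus lies in $\{-1,0,1\}$. By parity, its square is at most the square of the cyclic sum for $s$. It follows that $\zeta_\W\le\zeta_\G$. Step 2 shows that $\mu_\LR$ and $\mu_\G$ are positive, which completes (a).

\emph{Step 2: the first-event scores.} On the scale $u=\bar\Lambda(t)$, the first event has unit marginal hazard under control and at-risk probability $w(u)$. Let $\mathcal M$ be its censored counting process martingale. Then
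\[
\psi_\star=-\int\omega\,d\mathcal M,\qquad\text{with }\omega=1\text{ for }\LR\text{ and }\omega=w\text{ for }\G .
\]
On this scale the treated marginal hazard is $1-\varepsilon\chi(u)+o(\varepsilon)$, where $\chi$ is the elasticity of $x\mapsto-x\LT'(x)/\LT(x)$ at $x=\Lambda(t)$. Consequently
\[
\zeta_\star=\int\omega^2w\,du,\qquad \mu_\star=\int\omega w\chi\,du .
\]
We have $\int_0^u\chi=-x\LT'(x)/\LT(x)>0$ for $u>0$, and $\omega w$ is nonincreasing with positive integral. Hence $\mu_\star>0$. For gamma frailty, $\LT(x)=(1+\sigma^2x)^{-1/\sigma^2}$ and $\chi=(1+\sigma^2x)^{-1}=e^{-\sigma^2u}$. Without frailty, $\chi=1$. This proves \eqref{eff}.

\emph{Step 3: part (b).} Both $w$ and $\chi$ are nonincreasing. Chebyshev's association inequality for the measure $w\,du$ gives $\int w^2\chi\big/\int w\chi\ge\int w^2\big/\int w$. Therefore
\begin{equation}\label{ratio}
\frac{e_\G}{e_\LR}\ge\frac{(\int w^2)^2}{\int w\int w^3}.
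\end{equation}
The variable $x=(e^{\sigma^2u}-1)/\sigma^2$, or $x=u$ without frailty, is convex and increasing in $u$. So $w(u)=e^{-u}\Pr\{\Lambda(C)\ge x\}$ is log-concave, with $w(0)=1$.

The remaining step is a one-dimensional case of an inequality of \citet{fmw}, and we include a short proof. The length $\ell(t)$ of the interval $\{u\ge0:w(u)\ge e^{-t}\}$ is concave in $t\ge0$. For $k>0$,
\[
k\int w^k\,du=\int_0^\infty k\,\ell(t/k)\,e^{-t}\,dt .
\]
The function $k\mapsto k\,\ell(t/k)$ is concave, so the left side is concave in $k$. Evaluating it at $k=1,2,3$ gives
\[
2\int w^2\ge\frac12\Big(\int w+3\int w^3\Big)\ge\Big(3\int w\int w^3\Big)^{1/2}.
\]
The right side of \eqref{ratio} is therefore at least $3/4$.

\emph{Step 4: estimated scores.} We show that, under the null hypothesis, each estimated score converges to its target in $L^2$. For $\W$ and $\G$, this follows from boundedness and the law of large numbers over the other clusters.

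For $\PL$, put $S_C(t)=\Pr(C\ge t)$ and $S_D(t)=\bar P(D\ge t)$, and fix the individual's data $O$. Almost surely $S_C(U)>0$. Whether or not the individual dies, $p=\Pr\{Y'(U)\ge Y(U)\mid O\}$, and this event implies $D'\ge U$. After division by $n$, the two counts in \eqref{phat} thus converge to $S_C(U)p$ and $S_C(U)S_D(U)$. The empirical at-risk and death functions converge uniformly because cluster sizes are bounded. The Kaplan--Meier estimator is a continuous function of them where the at-risk probability is positive, so $\widehat S_D(U-)\to S_D(U)$. Hence $\widehat p\to p$ in probability.

It remains to check uniform integrability. The estimator $\widehat S_D(t-)$ is at least the fraction at risk at $t$. Thus $\widehat p\ge(1+J)/(MN_{\max})$, where $N_{\max}$ bounds the cluster sizes, and $J$ counts the other clusters whose first member has $C'\ge C$ and $T'>\tau$. Given $C$, the count $J$ is binomial with $M-1$ trials and success probability $S_C(C)\bar P(T>\tau)$. The conditional mean of $M/(1+J)$ is at most the reciprocal of this probability. By Jensen's inequality and $\Pr\{S_C(C)\le u\}\le u$,
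\[
\E\,\widehat p^{\,-1/2}\le2\{N_{\max}/\bar P(T>\tau)\}^{1/2}.
\]
Since $\widehat p\le1$, the variables $(\log\widehat p)^2$ are uniformly integrable. The same argument covers $\LR$, because the Nelson--Aalen estimate at $T\wedge C$ is consistent and at most $1+\log\{n/(1+J)\}$.

\emph{Step 5: the limit law.} Let $R_i$ be the total of $\psi_\star$ in cluster $i$. Under the null hypothesis the assignments are independent of the pooled data, so
\[
\E\Big\{M^{-1/2}\sum_i(A_i-q)(\widehat R_{i\star}-R_i)\Big\}^2=q(1-q)\,\E(\widehat R_{1\star}-R_1)^2\to0 .
\]
Also $M^{-1}\sum_i\widehat R_{i\star}^2$ converges in probability to
\[
\Var R_1=\bar N\zeta_\star+\E\{N_1(N_1-1)\}\Var g_\star(\gamma)=\bar N^2\mu_\star^2K_\star .
\]
Differentiability in quadratic mean gives local asymptotic normality. As $R_1$ is bounded, the covariance of $(A_1-q)R_1$ with the likelihood score is $q(1-q)\bar N\mu_\star$. Le Cam's third lemma \citep[Theorem 7.2 and Example 6.7]{vdv} gives the stated limit.

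Finally, we verify differentiability in the two cases named in Section~\ref{s32}. By Lemma 7.6 of \citet{vdv}, it suffices that the root density be continuously differentiable in $\varepsilon$ and that the Fisher information be finite and continuous. In the intensity model, treat $\gamma$ as latent. An individual's likelihood ratio is
\[
\prod_{\rm events}(1-\varepsilon a_v)\,\exp\Big(\varepsilon\gamma\int\sum_va_v\lambda_v\,dt\Big),
\]
which is positive and smooth near $\varepsilon=0$. The information $\E_\varepsilon\int\sum_v\gamma a_v^2\lambda_v/(1-\varepsilon a_v)\,dt$ is finite and continuous by dominated convergence. In the second case, treat $\theta\gamma$ as latent. Then $\varepsilon$ enters only through a gamma scale family, which meets both requirements. \qed

\section{Proof of Theorem \ref{t4}}\label{a5}

Put $\nu=1/\sigma^2$. We first compute $b_\LR$ and $b_\G$, which depend only on \eqref{ph}. Write $x=\Lambda(t)$ and $z=x/(\nu+x)$, and regard $\omega$ and $w=\LT(x)\Pr\{\Lambda(C)\ge x\}$ as functions of $z$. On the $x$ scale, the conditional hazard is $\gamma$ and the marginal hazard is $\nu/(\nu+x)$. Hence
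\[
g_\star(\gamma)=-\int\omega\Pr\{\Lambda(C)\ge x\}\,e^{-\gamma x}\Big(\gamma-\frac\nu{\nu+x}\Big)dx
=\int\omega w\,\frac{\partial}{\partial z}\Big\{\frac{e^{-\gamma x}}{\LT(x)}\Big\}\,dz .
\]
Direct calculation gives
\[
\frac{\E e^{-\gamma(x+x')}}{\LT(x)\LT(x')}=(1-zz')^{-\nu},\qquad
\frac{\partial^2}{\partial z\,\partial z'}(1-zz')^{-\nu}=\frac{\nu(1+\nu zz')}{(1-zz')^{\nu+2}} .
\]
The range of $x$ is bounded, so expectation, differentiation and integration may be interchanged. Also $\chi\,du=\nu\,dz$, so $\mu_\star=\nu\int\omega w\,dz$. Since $\E g_\star(\gamma)=0$, we obtain
\begin{equation}\label{b}
b_\star=\sigma^2\,\E\,\frac{1+\nu z_1z_2}{(1-z_1z_2)^{\nu+2}},\qquad\star\in\{\LR,\G\},
\end{equation}
where $z_1$ and $z_2$ are independent with density proportional to $\omega w$.

The fraction in \eqref{b} is at least one, so $b_\LR\ge\sigma^2$. It is also strictly increasing in each positive argument. Since $w$ is strictly decreasing on its support, the density proportional to $w^2$ is strictly stochastically smaller than the density proportional to $w$. Hence $b_\G<b_\LR$.

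\emph{Part (a).} By Lemma~\ref{lem}, $\xi$ and $\xi^\circ$ have the same law given $\gamma$, in each arm and at every horizon. So $\psi_\PL$ and $\psi_\LR$ have the same conditional laws, and $K_\PL=K_\LR$. Likewise $g_\W=g_\G$ and $\mu_\W=\mu_\G$, so $b_\W=b_\G<b_\LR$. The conclusions now follow from \eqref{K} and Theorem~\ref{t3}.

\emph{Part (b).} Let $\star\in\{\W,\PL\}$. Given $C$, the score $\psi_\star$ is an average over $c$ of nondecreasing functions of $Y(c)$. By \eqref{star}, its mean under $Q^\varepsilon_\gamma$ is at least $g_\star(\theta\gamma)$, and $g_\star(\theta\gamma)\ge g_\star(\gamma)$. Differentiating the gamma density of $\theta\gamma$ at $\varepsilon=0$ gives
\[
\mu_\star\ge-\nu\operatorname{Cov}\{g_\star(\gamma),\gamma\}\ge0 .
\]
Let $f$ be the residual of $g_\star$ after linear regression on $\gamma$. Then
\begin{equation}\label{split}
\Var g_\star(\gamma)=\nu\operatorname{Cov}\{g_\star(\gamma),\gamma\}^2+\E f^2\le\sigma^2\mu_\star^2+\E f^2 .
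\end{equation}

To bound $\E f^2$, generate a control history from a Poisson process of rate $\gamma\bar\lambda(t)$, accepting each point as an event of type $v$ with probability $\lambda_v/\bar\lambda$. Given $\gamma$, the number $\Pi$ of points is Poisson with mean $\gamma\kappa$. Given $\Pi$, the history is independent of $\gamma$.

We use the Poisson--gamma spectral decomposition \citep{dks}. Since
\[
\E(\gamma^j\mid\Pi)=\frac{(\nu+\Pi)\cdots(\nu+\Pi+j-1)}{(\nu+\kappa)^j},
\]
the self-adjoint operator $\varphi\mapsto\E[\E\{\varphi(\gamma)\mid\Pi\}\mid\gamma]$ maps $\gamma^j$ to $\{\kappa/(\nu+\kappa)\}^j\gamma^j$ plus terms of lower degree. Its eigenfunctions are therefore the orthogonal polynomials of the gamma law, which are complete, and its eigenvalues are $\{\kappa/(\nu+\kappa)\}^j$. As $f$ is orthogonal to $1$ and $\gamma$,
\[
\E\big[\{\E(f\mid\Pi)\}^2\big]\le\Big(\frac\kappa{\nu+\kappa}\Big)^2\E f^2\le\kappa^2\sigma^4\,\E f^2 .
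\]
By conditional independence and the Cauchy--Schwarz inequality,
\[
\E f^2=\E\{\psi_\star f(\gamma)\}=\E\{\psi_\star\E(f\mid\Pi)\}\le\zeta_\star^{1/2}\kappa\sigma^2(\E f^2)^{1/2}.
\]
Thus $\E f^2\le\zeta_\star\kappa^2\sigma^4$, and \eqref{split} gives $b_\star\le\sigma^2+\kappa^2\sigma^4/e_\star$.

Since $e_\PL\ge e_\LR$ and $b_\LR\ge\sigma^2$, each term of $K_\PL$ is at most $1+\kappa^2\sigma^2/e_\LR$ times the corresponding term of $K_\LR$. If follow-up is log-concave, then $e_\W\ge\frac34e_\LR$. If in addition $4\kappa^2\sigma^2\le e_\LR$, then $b_\W\le\frac43\sigma^2\le\frac43b_\LR$. Hence $K_\W\le\frac43K_\LR$. \qed

\end{document}
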